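\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\recover}{\mathsf{recover}}

\begin{document}

\title{Parsimonious Kernels and the SUM-Conjecture\\ for Counting Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lokshtanov, Misra, Saurabh and Zehavi developed a theory of kernelization for counting problems, and based most of their lower bounds on a new hypothesis, the SUM-conjecture. We derive this conjecture from the standard assumption coNP $\not\subseteq$ NP/poly, and we strengthen each of their five main theorems.

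\smallskip\noindent{\bf Upper Bounds.} Every {\sc \#Planar $\F$-Deletion} problem, parameterized by solution size, has a deterministic polynomial kernel, where only a compression was known. For {\sc \#Vertex Cover}, we reduce the kernel from $\OO(k^6)$ to $\OO(k^2)$ vertices and edges. Both kernels either solve the instance or preserve the number of solutions exactly.

\smallskip\noindent{\bf Lower Bounds.} We prove one incompressibility theorem that covers SUM-, EXACT- and PRODUCT-cross-compositions. It holds even if preprocessing is randomized, has two-sided error, and interacts with an unbounded oracle over many rounds. Thus, unless the polynomial hierarchy collapses, {\sc \#Min $(s,t)$-Cut} and {\sc \#Odd Cycle Transversal} have no compression of size polynomial in the solution size, and {\sc \#Vertex Cover} has none of size $\OO(k^{2-\epsilon})$ even on bipartite graphs. The proof also extends Drucker's theorem on AND-compression to oracle communication protocols.
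\end{abstract}

\section{Introduction}\label{sec:intro}

Kernelization asks how far an instance can be shrunk in polynomial time, as a function of a parameter $k$. For decision problems, the limits of such preprocessing are explained by compositions. If many instances of an NP-hard problem can be merged into one instance with a small parameter that expresses their OR, or their AND, then a polynomial compression implies coNP $\subseteq$ NP/poly~\cite{BDFH,BJK,Drucker,FS}.

Lokshtanov, Misra, Saurabh and Zehavi~\cite{LMSZ} extended kernelization to counting. In their framework, a procedure $\mathsf{reduce}$ builds a small instance. A procedure $\mathsf{lift}$ then receives the original input and the count for the small instance, and returns the original count. Both run in polynomial time. The pair is a \emph{kernel} if the small instance belongs to the same problem, and a \emph{compression} in general. They gave a polynomial kernel for {\sc \#$k$-Vertex Cover} and a polynomial compression for {\sc \#$k$-Planar $\F$-Deletion}.

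For lower bounds, they introduced two compositions. In an EXACT-cross-composition, the count of the merged instance reveals all of the input counts, and they proved that this excludes polynomial compressions unless the polynomial hierarchy collapses. In a SUM-cross-composition, the merged count is just the sum of the input counts. Here they posed the following statement, on which their lower bounds for four problems depend.

\medskip\noindent{\bf SUM-Conjecture (\cite{LMSZ}).} \emph{No well-behaved parameterized counting problem has both a polynomial compression and a SUM-cross-composition from a \#P-hard problem.}

\medskip
The conjecture is false if every \#P function is computable in polynomial time, so a proof needs a complexity assumption. We prove it under the same assumption that is used in~\cite{LMSZ} for EXACT-cross-compositions.

\subsection{Related Frameworks}

Earlier notions of preprocessing for counting reduce to enumeration~\cite{Thurley}, or allow an expensive extraction step~\cite{KST}. Jansen and van der Steenhoven~\cite{JS} proposed a notion stricter than that of~\cite{LMSZ}: the algorithm either returns the answer, or returns a small instance of the same problem with the same answer. We call this a \emph{parsimonious kernel}. They obtained such kernels for counting \emph{minimum} feedback vertex sets, and minimum dominating sets of planar graphs. Like~\cite{LMSZ}, we count all solutions of size at most $k$.

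Two lower-bound frameworks are close to ours. Dell and van Melkebeek~\cite{DvM} extended the OR lower bound of Fortnow and Santhanam~\cite{FS} to \emph{oracle communication protocols}, where a polynomial-time player pays for the bits that she sends to an unbounded oracle. A sum of counts does reveal whether some count is positive. However, this is useless when positivity is easy to decide, as it is for minimum cuts.

Drucker~\cite{Drucker} proved lower bounds for AND and for two-sided error; see also Dell~\cite{Dell}. His proof uses the fact that the compressed string alone determines the answer. This fails for counting compressions, since $\mathsf{lift}$ sees the whole input. It also fails for oracle protocols, and the extension of the AND lower bound to that model was left open in~\cite{Drucker}. We know of no earlier solution to that question or to the SUM-conjecture.

\subsection{Our Contribution}

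\noindent{\bf Upper Bounds.} The kernel behind~\cite[Theorem~1]{LMSZ} has $\OO(k^6)$ vertices and edges, and it changes the count. In Section~\ref{sec:vc} we prove the following.

\begin{theorem}\label{thm:vc}
{\sc \#$k$-Vertex Cover} has a parsimonious kernel with $\OO(k^2)$ vertices and edges.
\end{theorem}

The compression behind~\cite[Theorem~2]{LMSZ} outputs a collection of tables rather than a graph. In Section~\ref{sec:planar} we obtain kernels for the same class of problems.

\begin{theorem}\label{thm:planar}
For every finite set $\F$ of connected graphs that includes a planar graph, {\sc \#$k$-Planar $\F$-Deletion} has a deterministic parsimonious kernel of polynomial size.
\end{theorem}

\noindent{\bf Lower Bounds.} We introduce \emph{RESIDUAL-cross-compositions} (Definition~\ref{def:comp}). They require only that each input count can be recovered from the merged count together with \emph{all the other input counts}, provided that those are nonzero. SUM- and EXACT-cross-compositions are special cases, as are compositions that multiply the counts. Roughly, a composition of $t$ instances has \emph{degree} $d$ if its parameter grows at most like $t^{1/d}$. Our main result, proved in Section~\ref{sec:sum}, generalizes~\cite[Theorem~3]{LMSZ}.

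\begin{theorem}\label{thm:main}
Assume that \#P $\not\subseteq$ ``NP/poly'', which holds if coNP $\not\subseteq$ NP/poly. If a \#P-hard problem has a RESIDUAL-cross-composition of degree $d$ into $Q$, then $Q$ has no bounded-error oracle protocol of cost $\OO(k^{d-\epsilon})$, for any $0<\epsilon\le d$. In particular, the SUM-conjecture holds under this assumption.
\end{theorem}

Section~\ref{sec:apps} contains applications. The first item below removes the conjecture from~\cite[Theorem~5]{LMSZ}, and also strengthens~\cite[Theorem~4]{LMSZ}. The last item shows that the exponent in Theorem~\ref{thm:vc} is optimal even on bipartite graphs, where the decision problem is in P. (For general graphs, optimality follows from~\cite{DvM}.)

\begin{theorem}\label{thm:apps}
Unless \#P $\subseteq$ ``NP/poly'', the following hold for bounded-error oracle protocols, and hence for compressions.
\begin{enumerate}
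\item None of {\sc \#$k$-Min $(s,t)$-Cut}, {\sc \#$k$-Odd Cycle Transversal}, {\sc \#$\ell$-Vertex Cover} and {\sc \#$m$-Vertex Cover} has a protocol of cost polynomial in the parameter. For the first problem, this holds even if the parameter bounds both the cut size and the treewidth.
\item Counting independent sets has no protocol of cost polynomial in the order of the largest connected component.
\item {\sc \#$k$-Vertex Cover} on bipartite graphs has no protocol of cost $\OO(k^{2-\epsilon})$, for any $\epsilon>0$.
\end{enumerate}
\end{theorem}

\section{Overview of Our Proofs}

\noindent{\bf Proofs of Theorems~\ref{thm:vc} and~\ref{thm:planar}.} As in~\cite{JS,LMSZ}, an instance that is exponentially large in the parameter can be solved outright. Otherwise, we build a small Boolean circuit with the right number of satisfying assignments. For {\sc \#$k$-Planar $\F$-Deletion}, the circuit comes from the near-protrusion decomposition of Fomin et al.~\cite{FLMS} and from tables like those of~\cite{LMSZ}. We then turn the circuit into a graph. For this, we make the reduction of Lewis and Yannakakis~\cite{LY} parsimonious, by doubling the vertices and orienting the gadgets along directed $4$-cycles.

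\bigskip\noindent{\bf Proof of Theorem~\ref{thm:main}.} We want to certify a count $P(x)$ using advice. We place $x$ among $t-1$ random instances whose counts are nonzero and are listed in the advice, and we run the protocol. By an information-theoretic argument from~\cite{Dell,Drucker}, if $P(x)\neq0$, then the distribution of the transcript is close to one of a few reference distributions. The advice holds sample transcripts from these, together with the oracle's replies. We certify that many runs on $x$ follow these samples and end with the claimed value.

If $P(x)=0$, then we certify that the transcript is far from every reference distribution. Known protocols for statistical distance do not apply, since we cannot sample a transcript without the oracle. We can, however, simulate a run up to the first bit at which it leaves a stored transcript. Lemma~\ref{lem:score} shows that rough \emph{lower} bounds on the probabilities of these partial runs suffice, and such bounds can be certified.

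\bigskip\noindent{\bf Proof of Theorem~\ref{thm:apps}.} The first item uses the constructions of~\cite{LMSZ}, and the second uses disjoint union. For the third, we arrange the instances in a $\sqrt t\times\sqrt t$ table, as Dell and Marx~\cite{DM} do. We add twins so that the sum of the counts appears in the leading digits of the merged count.

\section{Preliminaries}\label{sec:prelims}

Let $[n]=\{1,\ldots,n\}$. Logarithms are binary. The statistical distance of two distributions is $\Delta(\mu,\nu)=\max_A|\mu(A)-\nu(A)|$. Graphs are finite and simple, and we identify a component with its vertex set. Circuits have one output and gates of fan-in at most two. The size of a circuit $\Gamma$ counts inputs and gates, and $\#\Gamma$ is its number of satisfying assignments.

\bigskip\noindent{\bf Counting Problems.} A counting problem is a function $P:\{0,1\}^*\to\mathbb N_0$, and a parameterized one is a function $Q:\{0,1\}^*\times\mathbb N_0\to\mathbb N_0$. All problems are \emph{well-behaved}: their values have polynomially many bits. For the target of a compression, this is the standing convention of~\cite{LMSZ}. The source of a SUM-cross-composition inherits the property, by composing a single instance.

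Following~\cite{LMSZ}, we write $P\in$ ``NP/poly'' if some nondeterministic polynomial-time algorithm with polynomial advice outputs $P(x)$ on at least one path, and on every path either outputs $P(x)$ or gives up. If such a $P$ is \#P-hard, even under Turing reductions, then answering the queries one by one gives \#P $\subseteq$ ``NP/poly''. Certifying that a formula has zero satisfying assignments then gives coNP $\subseteq$ NP/poly.

An equivalence relation on strings is \emph{polynomial} if it is decidable in polynomial time and has $n^{\OO(1)}$ classes among the strings of length at most $n$~\cite{BJK}.

\begin{definition}[{\bf Parsimonious Kernel}, after~\cite{JS}]
A \emph{parsimonious kernel} of size $f$ for $Q$ is a polynomial-time algorithm that, given $(x,k)$, returns either the number $Q(x,k)$ or an instance $(x',k')$ with $|x'|,k'\le f(k)$ and $Q(x',k')=Q(x,k)$.
\end{definition}

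This is also a kernel in the sense of~\cite{LMSZ}. In the first case, $\mathsf{reduce}$ returns a fixed instance and $\mathsf{lift}$ computes the answer itself.

\begin{definition}[{\bf Oracle Protocol}, after~\cite{DvM}]
In a \emph{bounded-error oracle protocol} for a function, a randomized polynomial-time player, Alice, holds the input and sends bits to an oracle. Whenever the bits sent so far form the string $u$, she receives a possibly empty reply, which is an arbitrary function of $u$ alone. She must output the correct value with probability at least $2/3$. The \emph{cost} is the maximum number of bits that she sends.
\end{definition}

A compression of size $f(k)$ yields a protocol of cost $\OO(f(k))$: Alice sends the output of $\mathsf{reduce}$, receives its count, and applies $\mathsf{lift}$.

The next statement is the set lower bound protocol, with its public coins replaced by advice in the standard way.

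\begin{proposition}[\cite{GS}]\label{prop:GS}
There is a nondeterministic polynomial-time algorithm with polynomial advice that, given a circuit $\Gamma$ and $N\in\mathbb N_0$ in binary, has an accepting path if $\#\Gamma\ge N$ and has none if $\#\Gamma<N/2$.
\end{proposition}

\noindent{\bf Problem Definitions.} Fix a finite set $\F$ of connected graphs that includes a planar graph. Call a graph \emph{free} if it has no minor in $\F$.
\begin{itemize}
\item Given $(G,k)$, the problems {\sc \#$k$-Vertex Cover}, {\sc \#$k$-Odd Cycle Transversal} and {\sc \#$k$-Planar $\F$-Deletion} count the sets $S\subseteq V(G)$ with $|S|\le k$ for which $G-S$ is edgeless, bipartite and free, respectively. Such sets are \emph{solutions}.
\item {\sc \#$\ell$-Vertex Cover} and {\sc \#$m$-Vertex Cover} are the first of these problems, parameterized by $k$ minus the fractional vertex cover number and by $k$ minus the matching number, respectively.
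\item {\sc \#$k$-Min $(s,t)$-Cut} counts the minimum edge cuts between two given vertices, and is parameterized by their size.
\end{itemize}

\section{From Circuits to Graphs}\label{sec:circuits}

Call $(G,\kappa)$ \emph{tight} if $G$ has no vertex cover with fewer than $\kappa$ vertices. Our first lemma is the usual conflict-graph reduction.

\begin{lemma}\label{lem:toVC}
Given a circuit $\Gamma$ of size $s$, one can compute in polynomial time a tight pair $(G,\kappa)$ such that $G$ has $\OO(s)$ vertices and edges, $\kappa\le|V(G)|$, and $G$ has exactly $\#\Gamma$ vertex covers of size $\kappa$.
\end{lemma}

\begin{proof}
For every input or gate $g$, create a clique $\{(g,0),(g,1)\}$. For every gate $g$, create another clique with one vertex for each row of its truth table. A row assigns values to $g$ and to its predecessors. Join it to $(g',1-b)$ whenever it assigns $b$ to $g'$. Finally, delete $(g,0)$ for the output $g$.

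The graph has $\OO(s)$ vertices and edges, and the cliques partition its vertex set. Let $q$ be their number. Every independent set has at most $q$ vertices. Those with exactly $q$ vertices choose consistent values for all inputs and gates, with output $1$, so they are in bijection with the satisfying assignments. Take $\kappa=|V(G)|-q$.
\end{proof}

If $K_1\in\F$, then only the empty graph is free and the deletion problem is trivial. From now on we assume that $K_1\notin\F$.

\begin{lemma}\label{lem:toF}
Given a tight pair $(G,\kappa)$, one can compute in polynomial time a graph $G'$ such that the number of solutions to the instance $(G',2\kappa)$ of {\sc \#$k$-Planar $\F$-Deletion} equals the number of vertex covers of $G$ of size $\kappa$.
\end{lemma}

\begin{proof}
We choose a gadget as in~\cite{LY}. For a connected graph $H$ and $\rho\in V(H)$, let $\alpha(H,\rho)$ list the orders of the components of $H-\rho$ in nonincreasing order. Such lists are well-ordered lexicographically, where a proper prefix counts as smaller. Fix $(H,\rho)$ with the smallest list among connected graphs $H$ that are not free. Then $H$ has at least two vertices. Let $J$ be a largest component of $H-\rho$, and fix $z\in J$.

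Let $D$ be the digraph that has two vertices $u_1,u_2$ for every $u\in V(G)$, and one directed cycle $u_1\to v_1\to u_2\to v_2\to u_1$ for every edge $\{u,v\}$ of $G$. Starting from the vertex set $V(D)$, build $G'$ as follows.
\begin{itemize}
\item For every $p\in V(D)$, add a copy $R_p$ of $H-J$, identifying $\rho$ with $p$.
\item For every arc $p\to q$, add a copy $J_{pq}$ of $H[J\cup\{\rho\}]$, identifying $\rho$ with $p$ and $z$ with $q$.
\end{itemize}
Thus $H_{pq}=R_p\cup J_{pq}$ is a copy of $H$. For $C\subseteq V(G)$, let $\widehat C=\{u_1,u_2:u\in C\}$. We show that the solutions are exactly the sets $\widehat C$ where $C$ is a vertex cover of size $\kappa$.

Let $C$ be a vertex cover, and let $K$ be a component of $G'-\widehat C$. Every arc has an end in $\widehat C$, so $K$ contains at most one vertex of $D$. If it contains $p\in V(D)$, then $\alpha(G'[K],p)$ arises from $\alpha(H,\rho)$ by removing one entry $|J|$ and adding entries smaller than $|J|$. If it contains none, then $|K|\le|J|$, so for any root all entries of its list are smaller than $|J|$. In both cases the list is smaller than $\alpha(H,\rho)$, and hence $G'[K]$ is free. The members of $\F$ are connected, so $G'-\widehat C$ is free.

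Conversely, let $S$ be a solution. Let $\pi:V(G')\to V(D)$ fix $V(D)$ and map all other vertices of $R_p$ and $J_{pq}$ to $p$. Since $S$ meets every $H_{pq}$, the set $\pi(S)$ contains an end of every arc. Hence $C=\{u:u_1,u_2\in\pi(S)\}$ is a vertex cover of $G$, and
\[2\kappa\le2|C|\le|\pi(S)|\le|S|\le2\kappa.\]
So $|C|=\kappa$ and $\pi(S)=\widehat C$. Let $p$ be a copy of some $u\in C$. As $C$ is a minimum cover, $u$ has a neighbor $v\notin C$, and there is an arc $q\to p$ with $q\in\{v_1,v_2\}$. Every vertex of $H_{qp}$ other than $p$ is mapped to $q\notin\pi(S)$. Therefore $p\in S$. This proves $\widehat C\subseteq S$, and comparing sizes gives $S=\widehat C$.
\end{proof}

\section{Quadratic Kernel for \#Vertex Cover}\label{sec:vc}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
We may assume $1\le k\le|V(G)|$. Apply Buss's rule~\cite{BG}: while some vertex has degree larger than the current budget, delete it and decrease the budget by one. Such a vertex lies in every solution, so the count is preserved. Return $0$ if the budget becomes negative. Otherwise, let $k_1\le k$ be the final budget, and return $0$ if more than $k_1^2$ edges remain. We are left with a graph $G_2$ that has at most $k^2$ edges and $2k^2$ vertices, and with $N$ further isolated vertices.

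Suppose that $N\ge2^k$. Branch on a non-isolated vertex $v$: either take $v$, or exclude $v$ and take all its neighbors. The two branches partition the solutions, and both decrease the budget. An edgeless graph on $n'$ vertices with budget $k'\ge0$ contributes $\sum_{j\le k'}\binom{n'}{j}$. There are $\OO(2^k)=\OO(N)$ leaves, so we find the answer in polynomial time.

Now suppose that $N<2^k$. Build a circuit with one input bit for every vertex of $G_2$, describing a set $S$, and with $k$ input numbers $z_1,\ldots,z_k$ of $k$ bits each. It accepts if:
\begin{enumerate}
\item $S$ covers every edge of $G_2$;
\item $z_1\le N$, and for every $i<k$, either $z_{i+1}=0$ or $z_{i+1}<z_i$; and
\item $|S|+|\{i:z_i\ne0\}|\le k_1$.
\end{enumerate}
The second condition says that the numbers list a subset of $[N]$ in decreasing order, followed by zeros. So the satisfying assignments are in bijection with the solutions. Each comparison of $k$-bit numbers uses $\OO(k)$ gates, and a tree of adders sums $\OO(k^2)$ bits with $\OO(k^2)$ gates. Hence the circuit has size $\OO(k^2)$, and Lemma~\ref{lem:toVC} completes the proof.
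\end{proof}

\section{Polynomial Kernel for \#Planar $\F$-Deletion}\label{sec:planar}

In this section, constants may depend on $\F$. Let $(G,k)$ be the input and $n=|V(G)|$. Again we may assume $1\le k\le n$.

\subsection{Preliminaries}

Free graphs have treewidth at most a constant $\eta$, and freeness can be tested in polynomial time~\cite{RS}. Let $b=3(\eta+1)$, and let $h$ be the largest order of a graph in $\F$.

\begin{proposition}[\cite{GLLMW}]\label{prop:approx}
A deterministic polynomial-time algorithm finds a set $X$ such that $G-X$ is free and $|X|$ is within a constant factor of the minimum.
\end{proposition}

A \emph{boundaried graph} has an ordered list of distinct boundary vertices. If $L$ and $K$ have equally long boundaries, then $L\oplus K$ is their disjoint union with corresponding boundary vertices identified. Fix $q$ such that freeness is expressible by a monadic second-order (MSO) sentence of quantifier rank $q$. The \emph{type} of a boundaried graph is the set of MSO sentences of rank at most $q$ that it satisfies, where constants name the boundary vertices.

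\begin{proposition}[\cite{ALS,CE,CMR}]\label{prop:mso}
Consider boundaries of size at most $b$.
\begin{enumerate}
\item There are finitely many types, and each is definable in MSO.
\item If $K$ and $K'$ have the same type, then $L\oplus K$ is free if and only if $L\oplus K'$ is free.
\item For a fixed MSO formula $\varphi(D)$, given $j$ and a boundaried graph of bounded treewidth, one can count the $j$-element vertex sets $D$ that satisfy $\varphi$ in polynomial time.
\end{enumerate}
\end{proposition}

We fix one representative of each type. Boundaries in $G$ are ordered by a fixed order of $V(G)$.

\subsection{Marking Components}

We follow the approach of~\cite{FLMS}. We include proofs because we must preserve every solution, and not only the existence of one.

By Proposition~\ref{prop:approx}, we either learn that the answer is $0$ or obtain $X$ with $|X|=\OO(k)$ such that $G-X$ is free. Call distinct $u,v\in X$ \emph{linked} if they are joined by $k+\eta+2$ internally disjoint paths with nonempty interiors in $G-X$. For each linked pair, fix such paths. For each other pair, use Menger's theorem to find at most $k+\eta+1$ vertices of $G-X$ that meet all paths of this kind. Let $Z_0$ be the union of these separators.

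Take a rooted tree decomposition of $G-X$ of width at most $\eta$. For each vertex of $Z_0$, select a node whose bag contains it, and close the selected set under least common ancestors. This at most doubles its size, and each remaining subtree is adjacent to at most two selected nodes. Let $Z$ be the union of the selected bags, and let $Y=X\cup Z$. Then $|Y|=\OO(k^3)$. Below, a \emph{component} is a component of $G-Y$. Every component $C$ satisfies $|N(C)\cap Z|\le2(\eta+1)$, and the vertices of $N(C)\cap X$ are pairwise linked.

We mark components in two steps.
\begin{enumerate}
\item Mark every component that meets one of the fixed paths.
\item For every $B\subseteq Y$ with $|B|\le b$ and every type $\theta$, consider the components $C$ such that $G[C\cup B]$, with boundary $B$, has type $\theta$. Mark $k+|Y|^2+h^2+1$ of them, or all of them if there are fewer.
\end{enumerate}
Each fixed path meets at most $|Z|+1$ components, so $k^{\OO(1)}$ components are marked. The marking takes polynomial time, since $G[C\cup B]$ has treewidth at most $\eta+b$. Let $G^*$ be induced by $Y$ and the marked components.

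\begin{lemma}\label{lem:mark}
Let $S\subseteq V(G)$ with $|S|\le k$, and suppose that $G^*-S$ is free. Then {\em (i)} $|N(C)\setminus S|\le b$ for every component $C$, and {\em (ii)} $G-S$ is free.
\end{lemma}

\begin{proof}
Take a tree decomposition of $G^*-S$ of width at most $\eta$. Two linked vertices outside $S$ are joined by $\eta+2$ internally disjoint paths in $G^*-S$. They therefore share a bag, as otherwise at most $\eta+1$ other vertices would separate them. By the Helly property of subtrees, $(N(C)\cap X)\setminus S$ lies in one bag. This proves (i).

For (ii), call a family $\CC$ of components \emph{bad} if $G[Y\cup\bigcup\CC]-S$ is not free. Suppose that $G-S$ contains a minor model of some graph in $\F$. Choose as terminals one vertex of each branch set, and the ends of one edge for each required adjacency. There are at most $h^2$ terminals. Keep the components that contain terminals. In addition, whenever two vertices of $Y$ are joined inside a branch set by a path whose nonempty interior lies in one component, keep one such component for that pair. Splitting paths at their vertices in $Y$ shows that the terminals of each branch set remain connected within that branch set. So there is a bad family of size at most $|Y|^2+h^2$.

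Among the bad families of at most this size, choose $\CC$ with the fewest unmarked members. Since $G^*-S$ is free, $\CC$ has an unmarked member $C$. Let $B=N(C)\setminus S$, so that $|B|\le b$ by (i). By the second marking step, there is a marked component $C'\notin\CC$, disjoint from $S$, such that $G[C'\cup B]$ and $G[C\cup B]$ have the same type. Let
\[L=G\Big[Y\cup\bigcup(\CC\setminus\{C\})\Big]-S,\]
with boundary $B$. The graph $L\oplus G[C\cup B]$ contains $G[Y\cup\bigcup\CC]-S$, so it is not free. Hence $L\oplus G[C'\cup B]$ is not free either. Thus replacing $C$ by $C'$ gives a bad family with fewer unmarked members, a contradiction.
\end{proof}

\subsection{Construction of the Circuit and Proof of Theorem~\ref{thm:planar}}

For a marked component $C$, a set $B\subseteq Y$ with $|B|\le b$, a type $\theta$ and $j\le k$, let $T(C,B,\theta,j)$ be the number of $j$-element sets $D\subseteq C$ such that $G[(C\setminus D)\cup B]$, with boundary $B$, has type $\theta$. By Proposition~\ref{prop:mso}, we can compute these $k^{\OO(1)}$ numbers in polynomial time. Let $n_0=n-|V(G^*)|$.

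\begin{definition}[{\bf Profile}]
A \emph{profile} $\sigma$ consists of a set $S_0\subseteq Y$, an integer $j_0\ge0$, and, for each marked $C$, an integer $j_C\ge0$ and a type $\theta_C$. We require that $B_C=N(C)\setminus S_0$ has at most $b$ vertices, that $\theta_C$ has boundary size $|B_C|$, and that $|S_0|+j_0+\sum_Cj_C\le k$.

The profile is \emph{feasible} if gluing the representative of every $\theta_C$ to $G[Y\setminus S_0]$ along $B_C$ gives a free graph. Its \emph{weight} is
\[w(\sigma)=\binom{n_0}{j_0}\prod_{C\text{ marked}}T(C,B_C,\theta_C,j_C)\]
if it is feasible, and $0$ otherwise.
\end{definition}

\begin{lemma}\label{lem:profile}
The number of solutions to $(G,k)$ is $\sum_\sigma w(\sigma)$, and every weight is at most $n^k$.
\end{lemma}

\begin{proof}
Let $|S|\le k$, and suppose that $|N(C)\setminus S|\le b$ for all marked $C$. By Lemma~\ref{lem:mark}(i), every solution has this property. Assign to $S$ the profile with $S_0=S\cap Y$, $j_0=|S\setminus V(G^*)|$ and $j_C=|S\cap C|$, where $\theta_C$ is the type of $G[(C\setminus S)\cup B_C]$. The displayed product counts the sets with a given profile. These sets have one common size, at most $k$, so there are at most $n^k$ of them. Replacing the graphs $G[(C\setminus S)\cup B_C]$ by their representatives one at a time shows that the profile is feasible if and only if $G^*-S$ is free. By Lemma~\ref{lem:mark}(ii), this holds if and only if $S$ is a solution.
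\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Encode each profile by a unique string of $r=k^{\OO(1)}$ bits, and give weight $0$ to all other strings of this length. If $n\ge2^r$, then we evaluate the sum in Lemma~\ref{lem:profile} in polynomial time and return it.

Otherwise $\log n<r$. The graph $G[Y]$, the neighborhoods of the marked components, the number $n_0$ and the table $T$ then occupy $k^{\OO(1)}$ bits. From these data, $w(\sigma)$ can be computed in time $k^{\OO(1)}$. So we can construct a circuit of size $k^{\OO(1)}$ that takes $\sigma\in\{0,1\}^r$ and a $kr$-bit number $z\ge0$, and accepts if $z<w(\sigma)$. Since $w(\sigma)<2^{kr}$, it has exactly $\sum_\sigma w(\sigma)$ satisfying assignments. Apply Lemmas~\ref{lem:toVC} and~\ref{lem:toF}.
\end{proof}

\section{RESIDUAL-Cross-Composition and the SUM-Conjecture}\label{sec:sum}

\begin{definition}[{\bf Residual Function}]
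Let $P$ be a counting problem and $R$ a polynomial equivalence relation. A function $F$ from tuples of $R$-equivalent strings to $\mathbb N_0$ is \emph{residual for $P$} if there is a polynomial-time procedure $\recover$ with the following property. Given $x_1,\ldots,x_t$, the value $F(x_1,\ldots,x_t)$, an index $i$, and the values $P(x_j)$ for all $j\ne i$, it outputs $P(x_i)$ whenever these $t-1$ values are all nonzero.
\end{definition}

\begin{definition}[{\bf RESIDUAL-Cross-Composition}]\label{def:comp}
A \emph{RESIDUAL-cross-composition of degree $d\ge1$} from $P$ into $Q$ consists of a polynomial equivalence relation $R$ and a polynomial-time algorithm that maps $R$-equivalent strings $x_1,\ldots,x_t$ to an instance $(y,k)$, such that:
\begin{itemize}
\item $k\le t^{1/d}\cdot p(\max_i|x_i|+\log t)$ for a fixed polynomial $p$, and
\item the function $(x_1,\ldots,x_t)\mapsto Q(y,k)$ is residual for $P$.
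\end{itemize}
\end{definition}

The degree is borrowed from weak compositions~\cite{DM,HW}. The SUM- and EXACT-cross-compositions of~\cite{LMSZ} satisfy $k\le p(\max_i|x_i|+\log t)$. In the former, $Q(y,k)=\sum_iP(x_i)$. In the latter, all the $P(x_i)$ are computable in polynomial time from the inputs and $Q(y,k)$. Both are therefore RESIDUAL-cross-compositions of every degree. So are \emph{PRODUCT-cross-compositions}, defined in the same way with $Q(y,k)=\prod_iP(x_i)$.

Theorem~\ref{thm:main} will follow from the next lemma.

\begin{lemma}\label{lem:core}
There is an absolute constant $\gamma>0$ with the following property. Let $F$ be residual for $P$, and let $t(n)$ be a polynomial. Suppose that a bounded-error oracle protocol computes $F$ on tuples of $t(n)$ equivalent strings of length $n$, with cost at most $\gamma t(n)$ for all large $n$. Then $P\in$ ``NP/poly''.
\end{lemma}

\subsection{Detecting Distance Along One Transcript}

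Let $\mu$ and $\nu$ be distributions on $\{0,1\}^m$. For a string $u$ of length at most $m$, write $\mu(u)$ and $\nu(u)$ for the probabilities of starting with $u$. For $\tau$ in the support of $\mu$, let
\[\Ch(\tau)=\{wb: w\text{ is a proper prefix of }\tau,\ b\in\{0,1\}\},\]
where $w$ may be empty. This set has $2m$ elements. For a nonnegative function $f$ on strings and $\lambda>1$, define
\[\score_\lambda(f,\tau)=\sum_{\substack{wb\in\Ch(\tau)\\ f(wb)>\lambda\mu(wb)}}\frac{f(wb)}{\mu(w)}.\]
Comparing the sums term by term gives
\begin{equation}\label{eq:mono}
f\le2\nu\text{ on }\Ch(\tau)\quad\Longrightarrow\quad\score_4(f,\tau)\le2\,\score_2(\nu,\tau).
\end{equation}

\begin{lemma}\label{lem:score}
Let $\tau$ be drawn from $\mu$.
\begin{enumerate}
\item If $\Delta(\mu,\nu)\le\delta$, then $\Pr[\score_2(\nu,\tau)\ge1/8]\le17\delta$.
\item If $\nu$ has mass at least $1/2$ outside the support of $\mu$, then $\Pr[\score_4(\nu,\tau)\ge1/4]\ge1/64$.
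\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\lambda\in\{2,4\}$, and call $u$ \emph{heavy} if $\nu(u)>\lambda\mu(u)$. The empty string is not heavy. Let $M$ be the set of heavy strings with no heavy proper prefix. The events of starting with distinct members of $M$ are disjoint. Write $\mu(M)$ and $\nu(M)$ for the probabilities of their union.

Let $Z(\tau)$ be the part of $\score_\lambda(\nu,\tau)$ contributed by members of $M$. If $wb\in M$, then $\nu(w)>0$ and $w$ is not heavy, so $\mu(w)>0$. The string $wb$ contributes exactly when $\tau$ starts with $w$. Hence
\begin{equation}\label{eq:mean}
\EE Z=\sum_{wb\in M}\mu(w)\cdot\frac{\nu(wb)}{\mu(w)}=\nu(M).
\end{equation}

For the first item, take $\lambda=2$. From $2\mu(M)\le\nu(M)\le\mu(M)+\delta$ we get $\mu(M)\le\delta$ and $\nu(M)\le2\delta$. If $\tau$ has no prefix in $M$, then it has no heavy prefix. In this case every heavy member of $\Ch(\tau)$ lies in $M$, and the score equals $Z$. By~\eqref{eq:mean} and Markov's inequality, the probability in question is at most $\mu(M)+8\,\EE Z\le17\delta$.

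For the second item, take $\lambda=4$. Every string in the support of $\nu$ but not of $\mu$ is heavy, and so has a prefix in $M$. Thus $\EE Z\ge1/2$. Write $Z=\sum_{j=0}^{m-1}Z_j$, where $Z_j$ is contributed by strings of length $j+1$. The variable $Z_j$ depends only on the first $j$ bits of $\tau$. Conditioning on these bits being $w$, and computing as in~\eqref{eq:mean}, we get
\[\EE\Big[\sum_{l\ge j}Z_l\ \Big|\ w\Big]=\sum_{\substack{u\in M\\ u\text{ properly extends }w}}\frac{\nu(u)}{\mu(w)}\le4.\]
Indeed, if the sum is nonempty, then $w$ is not heavy, and the sum is at most $\nu(w)/\mu(w)\le4$. Therefore
\[\EE Z^2\le2\sum_j\EE\Big[Z_j\sum_{l\ge j}Z_l\Big]\le8\,\EE Z.\]
The Paley--Zygmund inequality gives
\[\Pr[Z\ge\tfrac12\EE Z]\ge\frac{(\EE Z)^2}{4\,\EE Z^2}\ge\frac{\EE Z}{32}\ge\frac1{64}.\]
As the score is at least $Z$, and $\frac12\EE Z\ge\frac14$, the proof is complete.
\end{proof}

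\subsection{Proof of Lemma~\ref{lem:core}}

Let $\xi=10^{-4}$ and $\delta=2\xi$. Fix a large $n$ and let $t=t(n)$; the finitely many smaller lengths are handled by a table.

Pad the protocol so that Alice always sends exactly $\lfloor\gamma t\rfloor$ bits. Repeat it a constant number of times, with the oracle treating each block of bits separately, and take the majority answer. This reduces the error to $\xi$. The oracle now depends on $n$, which is harmless because we use it only to define the advice. We choose $\gamma$ so that the total number $c$ of bits sent satisfies $c\le10^{-9}t$. We truncate each reply to the polynomial length that Alice can read.

The advice contains a representative of each $R$-class of $\{0,1\}^n$, and separate data for each class. So it suffices to treat one class $E$. Let $E^+=\{x\in E:P(x)\ne0\}$.

\bigskip\noindent{\bf Tests.} A \emph{context} consists of an index $i\in[t]$ and of two strings $a_j^0,a_j^1\in E^+$ for each $j\ne i$. Given a context, the \emph{experiment on $x\in E$} is the following.
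\begin{enumerate}
\item Set $x_i=x$. For each $j\ne i$, set $x_j=a_j^{\sigma_j}$, where the $\sigma_j$ are independent uniform bits.
\item Run the protocol on $x_1,\ldots,x_t$. Let $W\in\{0,1\}^c$ be the string that Alice sends.
\item Apply $\recover$ to the tuple, her output, $i$ and the values $P(x_j)$ for $j\neq i$. Let $V$ be the resulting number. (If $\recover$ returns no number within its time bound, let $V=0$.)
\end{enumerate}
For every $x\in E$, we have $V=P(x)$ with probability at least $1-\xi$. The \emph{transcript} is $W$ followed by one more bit, which is $1$ if $V\ne0$ and $0$ otherwise. Let $\nu_x$ be its distribution on $\{0,1\}^m$, where $m=c+1$. Let $\nu_x(\tau,v)$ be the probability that the transcript is $\tau$ and $V=v$.

A \emph{test} is a context together with a string $x^\circ\in E^+$. Its \emph{reference distribution} $\mu$ is the distribution of $W$ in the experiment on $x^\circ$, followed by the fixed bit $1$. The test \emph{covers} $x$ if $\Delta(\mu,\nu_x)\le\delta$. The next claim adapts the stability argument of~\cite{Dell,Drucker}.

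\begin{claim}\label{claim:cover}
There are at most $n+1$ tests such that every $x\in E^+$ is covered by one of them.
\end{claim}

\begin{proof}
It suffices to cover half of any nonempty $U\subseteq E^+$ by one test. First fix arbitrary $a_j^0,a_j^1\in U$ for all $j\in[t]$, and run the protocol on $(a_j^{\sigma_j})_{j\in[t]}$ for a uniform $\sigma\in\{0,1\}^t$. The bits of $\sigma$ are independent, so their mutual information with $W$ satisfies
\[\sum_{i=1}^tI(\sigma_i;W)\le I(\sigma;W)\le c.\]
Let $\Delta_i$ be the distance between the distributions of $W$ given $\sigma_i=0$ and given $\sigma_i=1$. Each of them is at distance $\Delta_i/2$ from the distribution of $W$. Pinsker's inequality yields $I(\sigma_i;W)\ge\Delta_i^2/2$, and hence $\frac1t\sum_i\Delta_i\le\sqrt{2c/t}<\xi/2$.

Now draw all $2t$ strings independently and uniformly from $U$. By averaging, we can fix $i$, the pairs with $j\ne i$, and $x^\circ=a_i^0$, so that the mean of $\Delta_i$ over the remaining string $x=a_i^1$ is below $\xi/2$. This defines a test. For at least half of the strings $x\in U$, the distributions of $W$ in the experiments on $x$ and on $x^\circ$ are within distance $\xi$. Since $P(x)\ne0$, the last bit of the transcript on $x$ is $1$ except with probability $\xi$. So these strings are covered.
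\end{proof}

Fix these tests. If $E^+$ is empty, there are none. For each test, each $x\in E$, and each $v$ within the polynomial bound on the bit length of the values of $P$, consider four events about $\tau\sim\mu$:
\begin{align*}
A(x,v)&:\ \nu_x(\tau,v)\ge\mu(\tau)/2, & B(x)&:\ \score_4(\nu_x,\tau)\ge1/4,\\
A'(x,v)&:\ \nu_x(\tau,v)\ge\mu(\tau)/4, & B'(x)&:\ \score_2(\nu_x,\tau)\ge1/8.
\end{align*}

\begin{claim}\label{claim:events}
For every test and every $x\in E$:
\begin{enumerate}
\item If $v\ne P(x)$, then $\Pr[A'(x,v)]\le4\xi$.
\item If $x$ is covered by the test, then $\Pr[A(x,P(x))]\ge1-6\xi$ and $\Pr[B'(x)]\le34\xi$.
\item If $P(x)=0$, then $\Pr[B(x)]\ge1/64$.
\end{enumerate}
\end{claim}

\begin{proof}
The first item follows from $\sum_\tau\nu_x(\tau,v)\le\xi$. For the second, let $D$ be the set of transcripts on which $A(x,P(x))$ fails. Then
\[\mu(D)\le\nu_x(D)+\delta\le\sum_{\tau\in D}\nu_x(\tau,P(x))+\xi+\delta\le\mu(D)/2+3\xi.\]
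So $\mu(D)\le6\xi$. The bound on $B'(x)$ is Lemma~\ref{lem:score}(1). Finally, if $P(x)=0$, then the transcript ends in $0$ with probability at least $1-\xi$, whereas $\mu$ is supported on strings that end in $1$. So Lemma~\ref{lem:score}(2) applies.
\end{proof}

\noindent{\bf The Advice.} Each test has at most $2^{n^{\OO(1)}}$ events. By Hoeffding's inequality and a union bound, it has a list of $n^{\OO(1)}$ \emph{samples} from the support of $\mu$ on which the frequency of every event is within $10^{-3}$ of its probability. For every test, the advice contains:
\begin{itemize}
\item the context and the values $P(a_j^0),P(a_j^1)$;
\item the samples $\tau$ and the numbers $\mu(u)$ for $u\in\Ch(\tau)$; and
\item the oracle's replies to all prefixes of the samples of length at most $c$.
\end{itemize}
The experiment uses a fixed number $r=n^{\OO(1)}$ of coins, so all probabilities are multiples of $2^{-r}$. Hence the advice has polynomial size.

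\bigskip\noindent{\bf The Algorithm.} Let $x\in E$ be the input, $\tau$ a sample of some test, and $u\in\Ch(\tau)$. Given the $r$ coins, we can decide in polynomial time whether the transcript starts with $u$. To do so, simulate the experiment, and stop once a bit disagrees with $u$ or all bits of $u$ have appeared. Until then, the bits sent form a prefix of $\tau$, so every reply that we need is in the advice. In the same way, we can decide whether the transcript is $\tau$ and $V=v$.

Thus $2^r\nu_x(u)$ and $2^r\nu_x(\tau,v)$ count the satisfying assignments of circuits that we can construct. The algorithm guesses estimates $\tilde\nu(u)$ and $\tilde\nu(\tau,v)$ of these probabilities, as multiples of $2^{-r}$. It checks them by Proposition~\ref{prop:GS}, and gives up if a check fails. On every surviving path, each estimate is at most twice the true value. On some surviving path, all estimates are exact. The algorithm nondeterministically applies one of two rules, and gives up if its condition fails.
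\begin{description}
\item[Rule 1.] Guess $v$ and \emph{one} test. Output $v$ if at least half of its samples satisfy $\tilde\nu(\tau,v)\ge\mu(\tau)/2$.
\item[Rule 2.] Output $0$ if, for \emph{every} test, at least a $1/100$ fraction of its samples satisfy $\score_4(\tilde\nu,\tau)\ge1/4$.
\end{description}

\noindent{\bf Correctness.} We apply Claim~\ref{claim:events} four times. First, no path outputs a wrong value. If Rule~1 outputs $v$, then $A'(x,v)$ has frequency at least $1/2>4\xi+10^{-3}$, so $v=P(x)$. If Rule~2 outputs $0$, then by~\eqref{eq:mono}, $B'(x)$ has frequency at least $1/100>34\xi+10^{-3}$ in every test. So no test covers $x$, and $P(x)=0$ by Claim~\ref{claim:cover}.

Second, some path outputs $P(x)$. Take exact estimates. If $P(x)\ne0$, choose $v=P(x)$ and a test that covers $x$. Then $A(x,v)$ has frequency at least $1-6\xi-10^{-3}>1/2$, so Rule~1 succeeds. If $P(x)=0$, then $B(x)$ has frequency at least $1/64-10^{-3}>1/100$ in every test, so Rule~2 succeeds. This proves Lemma~\ref{lem:core}.\qed

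\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that a \#P-hard problem $P$ has a composition of degree $d$ into $Q$, and that $Q$ has a protocol of cost $\OO(k^{d-\epsilon})$. Given $t$ equivalent strings of length $n$, Alice composes them and runs the protocol. She thereby computes a residual function for $P$ at cost
\[\OO\big(t^{1-\epsilon/d}\,p(n+\log t)^d\big).\]
For $t=n^a$ with a large enough constant $a$, this is $o(t)$. By Lemma~\ref{lem:core}, $P\in$ ``NP/poly'', and so \#P $\subseteq$ ``NP/poly''.

A SUM-cross-composition has every degree, and a polynomial compression gives a protocol of cost $\OO(k^{d-1})$ for some $d$. The statement on the SUM-conjecture follows.\qed

\medskip
Lemma~\ref{lem:core} also gives the interactive version of Drucker's theorem.

\begin{corollary}
Let $L$ be a language and $t(n)$ a polynomial. Suppose that the AND, or the OR, of $t(n)$ instances of $L$ of length $n$ has a bounded-error oracle protocol of cost at most $\gamma t(n)$. Then $L\in\mathrm{NP/poly}\cap\mathrm{coNP/poly}$.
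\end{corollary}

\begin{proof}
The AND is residual for the indicator function of $L$. The OR is residual for the indicator function of its complement.
\end{proof}

\section{Lower Bounds Based on RESIDUAL-Cross-Composition}\label{sec:apps}

We use two known results.

\begin{proposition}[\cite{PB}]\label{prop:hard}
Counting minimum $(s,t)$-cuts and counting independent sets of bipartite graphs are \#P-hard.
\end{proposition}

\begin{proposition}[{\cite[Section~7]{LMSZ}}]\label{prop:ppt}
For each of {\sc \#$k$-Odd Cycle Transversal}, {\sc \#$\ell$-Vertex Cover} and {\sc \#$m$-Vertex Cover}, an instance of {\sc \#$k$-Min $(s,t)$-Cut} can be mapped in polynomial time to an instance with parameter $k^{\OO(1)}$, from whose count the original count can be computed in polynomial time.
\end{proposition}

\begin{lemma}\label{lem:bip}
Counting independent sets of bipartite graphs has a RESIDUAL-cross-composition of degree $2$ into {\sc \#$k$-Vertex Cover} on bipartite graphs.
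\end{lemma}

\begin{proof}
Let $P$ count the independent sets of a graph that is given with a bipartition. Two inputs are equivalent if their sides have the same sizes $a$ and $b$. Malformed inputs form one class, on which recovery is trivial. Let $T=\lceil\sqrt t\rceil$. Add edgeless instances, whose count is $2^{a+b}$, until there are $T^2$ graphs, and name them $G_{ij}$ for $i,j\in[T]$.

Take disjoint \emph{groups} $A_1,\ldots,A_T$ of size $a$ and $B_1,\ldots,B_T$ of size $b$, and place a copy of $G_{ij}$ between $A_i$ and $B_j$. Call this graph $G_0$. Let $D=2T\cdot2^{a+b}$ and $g=\lceil\log(4D^3)\rceil$. For each group, add $g$ new vertices whose neighborhood is exactly that group. The resulting graph $G$ is bipartite. Set $k=|V(G)|=\OO(T(a+b+\log T+1))$. The number $I$ of solutions to $(G,k)$ equals the number of independent sets of $G$.

Let $N_l$ be the number of independent sets of $G_0$ that meet exactly $l$ groups. Then $N_l\le D^l$ and
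\[I=\sum_{l=0}^{2T}N_l\,2^{g(2T-l)}.\]
Since $\sum_{l\ge3}N_l2^{g(2-l)}\le2D^3/2^g<1$, we have
\[\lfloor I/2^{g(2T-2)}\rfloor=2^{2g}N_0+2^gN_1+N_2.\]
Put $\alpha=2^a-1$ and $\beta=2^b-1$. Then $N_0=1$, $N_1=T(\alpha+\beta)$, and
\[N_2=\binom T2(\alpha^2+\beta^2)+\sum_{i,j\in[T]}\big(P(G_{ij})-1-\alpha-\beta\big).\]
So $\sum_{i,j}P(G_{ij})$ can be computed from $I$ in polynomial time. Given all summands but one, we recover the last by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apps}]
Each item follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:hard}, once we exhibit a composition.

For the first item, we use the chain of~\cite{LMSZ}. Given instances with the same minimum cut size, identify the sink of each with the source of the next. The cut size and the treewidth of the chain are at most the largest input size. If the common cut size is positive, then the minimum cuts of the chain are exactly those of its members, so the counts add. If it is zero, then every input count is $1$ and recovery is trivial. This is a RESIDUAL-cross-composition of every degree. By Proposition~\ref{prop:ppt}, a protocol of polynomial cost for any of the other three problems gives one for {\sc \#$k$-Min $(s,t)$-Cut}.

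For the second item, disjoint union multiplies the numbers of independent sets, so it is a PRODUCT-cross-composition. For the third, use Lemma~\ref{lem:bip}.
\end{proof}

\end{document}
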